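\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,float,enumitem}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\prox}{prox}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator*{\argmin}{argmin}

\begin{document}
\title{Tight Complexity of Approximate KKT Points via an\\ Augmented Lagrangian Method with Decreasing Penalty}
\author{Claude}
\date{Autonomous unpublished manuscript}
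\maketitle

\begin{abstract}
We determine, up to universal constants, the oracle complexity of computing an $\eps$-KKT point of $\min\{f(x)+h(x):Ax=b\}$, where $f$ is convex and $L_f$-smooth and $h$ is convex and simple. If $\dom h$ has diameter $D$, some multiplier has norm at most $R_\Lambda$, and $\eps\le\|A\|D/12$, then
\[
\Theta\Big(1+\sqrt{L_fD/\eps}\Big)\ \text{gradients}\qquad\text{and}\qquad
\Theta\Big(\frac{\|A\|D}{\eps}\log\Big(2+\frac{R_\Lambda}{D}\Big)\Big)\ \text{matrix-vector products}
\]
are necessary and sufficient. Thus the size of the multiplier matters only logarithmically. Both bounds are attained at once, without an estimate of $R_\Lambda$, by an augmented Lagrangian method whose penalty decreases. We also obtain the optimal bounds for unbounded domains and the full trade-off between the two counts. The lower bounds hold for all randomized methods.
\end{abstract}

\section{Introduction}

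The subject of this paper is the linearly constrained convex composite problem
\begin{equation}\label{eq:LC}
\hat\phi_*:=\min_{x\in\R^n}\{\phi(x):=f(x)+h(x):Ax=b\},
\end{equation}
where $f$ is convex and $L_f$-smooth, $h$ is proper closed convex with a computable proximal mapping, and $A\in\R^{m\times n}$. Our algorithms apply to the more general problem
\begin{equation}\label{eq:SP}
\min_{x\in\R^n}\max_{\lambda\in\R^m}\{\cL(x,\lambda):=\phi(x)+\inner{\lambda}{Ax}-g(\lambda)\},
\end{equation}
with $g$ proper closed convex. The choice $g=\inner{b}{\cdot}$ gives \eqref{eq:LC}, and adding the indicator of a cone to it gives inequality or conic constraints. A pair $(x,\lambda)$ is an \emph{$\eps$-primal-dual solution} (or $\eps$-KKT point) if there are $v$ and $r$ with
\begin{equation}\label{eq:KKT}
v\in\nabla f(x)+\partial h(x)+A^\top\lambda,\qquad r\in Ax-\partial g(\lambda),\qquad \|v\|\le\eps,\qquad\|r\|\le\eps.
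\end{equation}
For \eqref{eq:LC} we have $r=Ax-b$. We write $D\le\infty$ for the diameter of $\dom h$, $R_0$ for the distance from the initial point to a solution, and $R_\Lambda$ for the norm of a multiplier.

\medskip\noindent\textbf{Literature Review.}
For criterion \eqref{eq:KKT}, Lan and Monteiro~\cite{LM} proved an $\cO(\eps^{-7/4})$ bound for an inexact augmented Lagrangian method (ALM). Proximal variants reach $\cO(\eps^{-1}\log\eps^{-1})$~\cite{LMei,LZ}. Burns and Liang~\cite[Theorem 3.4]{BL} tracked all problem parameters. For $1\le D<\infty$, $\eps\le\|A\|^2/L_f$ and $\hat R_\Lambda=\max\{1,R_\Lambda\}$, their accelerated ALM takes
\begin{equation}\label{eq:BL}
\tilde{\cO}\Bigg(1+\frac{\sqrt{D^2+D\hat R_\Lambda}\,\|A\|}{\eps}+\frac{\sqrt{D+\hat R_\Lambda}\,\|A\|}{\sqrt{L_f\eps}}+\frac{\sqrt{DL_f}}{\sqrt\eps}\Bigg)
\end{equation}
iterations, each of which evaluates $\nabla f$ and multiplies by $A$ and $A^\top$. The method needs an estimate of $R_\Lambda$. They ask whether this estimate, and the boundedness of $\dom h$, can be avoided.

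Sujanani, Ghadimi and Wolkowicz~\cite{SGW} subsequently removed the factor $\log\eps^{-1}$. They give three inexact ALMs of complexity $\cO(\eps^{-1})$, two of them parameter-free. They too assume a compact domain and use the two oracles together, and optimality there refers to the order in $\eps$. Without boundedness, anchored extragradient methods~\cite{COZ,YR} give $\cO((L_f+\|A\|)(R_0+R_\Lambda)/\eps)$, which is not accelerated in $L_f$. The lower bounds of Ouyang and Xu~\cite{OX} concern the objective error and feasibility, and do not identify the role of $R_\Lambda$ in \eqref{eq:KKT}.

We use several earlier ideas. Gradient sliding~\cite{LO} lets two terms of an objective be queried at different rates, and a multi-timescale primal-dual form appears in~\cite{ZJ}. Recursive, or accumulative, regularization was developed for finding small gradients in~\cite{AZ,Foster,LOZ}, and for minimax problems in~\cite{CL}. Davis and Drusvyatskiy~\cite{DD} applied it to nonsmooth Lipschitz functions. We apply it to the dual function, in combination with smoothing~\cite{Nes}. Reducing the objective gap first and the gradient afterwards is the strategy of~\cite{KF,NGGD}. Our lower bounds are reductions from linear systems, whose complexity is due to Nemirovsky~\cite{Nem} for deterministic methods and to Derezi\'nski, Epperly and Meyer~\cite{DEM} for randomized ones.

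\medskip\noindent\textbf{Contributions.}
Let $N_f$ count evaluations of $\nabla f$ and let $N_A$ count products with $A$ or $A^\top$. Given a bound $L_A\ge\|A\|$, define
\begin{align}
N_f^{\rm b}&:=1+\sqrt{\frac{L_fD}{\eps}},&
N_A^{\rm b}&:=\Big(1+\frac{L_AD}{\eps}\Big)\log\Big(2+\frac{R_\Lambda}{D}\Big),\label{eq:Nb}\\
N_f^{\rm u}&:=1+\sqrt{\frac{L_fR_0}{\eps}},&
N_A^{\rm u}&:=1+\frac{L_A(R_0+R_\Lambda)}{\eps},\label{eq:Nu}
\end{align}
with $N_f^{\rm b}=N_A^{\rm b}=\infty$ if $D=\infty$.

For bounded domains we attain \eqref{eq:Nb} with no estimate of $R_\Lambda$ (Theorem~\ref{thm:bdd}). Compared with \eqref{eq:BL}, the factor $\sqrt{1+R_\Lambda/D}$ becomes $\log(2+R_\Lambda/D)$, and the middle term and the hidden logarithms disappear. The number of gradients drops from order $\eps^{-1}$, as in~\cite{BL,SGW}, to order $\eps^{-1/2}$, and it no longer depends on $A$ or $R_\Lambda$. To our knowledge, earlier bounds of order $\eps^{-1}$ for \eqref{eq:KKT} all grow polynomially in $R_\Lambda$. For arbitrary domains we attain \eqref{eq:Nu} (Theorem~\ref{thm:unb}). A variant that knows none of $D,R_0,R_\Lambda$ attains the smaller of the two total costs (Theorem~\ref{thm:univ}). This answers the two questions of~\cite{BL} mentioned above.

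We then show that these bounds cannot be improved. Up to constants, every method has worst-case counts at least $(N_f^{\rm b},N_A^{\rm b})$ or at least $(N_f^{\rm u},N_A^{\rm u})$ (Corollary~\ref{cor:tight}). In particular, the logarithm in \eqref{eq:Nb} is necessary. Table~\ref{tab:lit} gives a comparison.

\medskip\noindent\textbf{Organization.}
Section~\ref{sec:primal} describes two primal subroutines. Section~\ref{sec:dual} presents the ALM and its complexity, and Section~\ref{sec:lower} states the lower bounds. The main results are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:concl} lists what remains open. The appendices contain the deferred proofs.

\begin{table}[H]
\centering\small
\begin{tabular}{l|c|c|c}
\toprule
Paper & Gradients & Products & Needs $D<\infty$\\
\midrule
\cite{LM} & \multicolumn{2}{c|}{$\cO(\eps^{-7/4})$} & Yes\\
\cite{LZ} & \multicolumn{2}{c|}{$\cO(\eps^{-1}\log\eps^{-1})$} & Yes\\
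\cite{BL} & \multicolumn{2}{c|}{bound \eqref{eq:BL}} & Yes\\
\cite{SGW} & \multicolumn{2}{c|}{$\cO(\eps^{-1})$} & Yes\\
\cite{COZ} & \multicolumn{2}{c|}{$\cO((L_f+L_A)(R_0+R_\Lambda)/\eps)$} & No\\
\midrule
Theorem~\ref{thm:bdd} & $\cO(\sqrt{L_fD/\eps})$ & $\cO((L_AD/\eps)\log(2+R_\Lambda/D))$ & Yes\\
Theorem~\ref{thm:unb} & $\cO(\sqrt{L_fR_0/\eps})$ & $\cO(L_A(R_0+R_\Lambda)/\eps)$ & No\\
\bottomrule
\end{tabular}
\caption{Cost of criterion \eqref{eq:KKT} for small $\eps$. A merged entry bounds both counts.}
\label{tab:lit}
\end{table}

\subsection{Basic Definitions and Notation}
Norms are Euclidean or spectral, and logarithms are natural. A function is $L$-smooth if its gradient is $L$-Lipschitz on $\R^n$. We write $\ell_f(x;y):=f(y)+\inner{\nabla f(y)}{x-y}$ and $\prox_h(x):=\argmin_y\{h(y)+\|y-x\|^2/2\}$. We call $h$ \emph{simple} if $\prox_{\eta h}$ is available for every $\eta>0$. The dual function is $d(\lambda):=\inf_x\cL(x,\lambda)$. In our results, $\cO(\cdot)$ and $\Omega(\cdot)$ hide only universal constants.

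\section{Primal Algorithms: ACG with Two Clocks}\label{sec:primal}

This section gives two subroutines for minimizing the sum of $h$ and two smooth convex functions. Their analysis is in Appendix~\ref{app:primal}.

\subsection{An ACG variant with two clocks}

We view the accumulated weight of an accelerated composite gradient (ACG) method as a time $\tau\in[0,T]$. Each smooth term has its own time grid and its own prox center. The second term is allowed to decrease during the run.

\begin{algorithm}[H]
\caption{Two-Clock ACG}\label{alg:acg}
\begin{algorithmic}
\REQUIRE $x_0\in\dom h$; grids $0=s_0<\dots<s_I=T$ and $0=t_0<\dots<t_J=T$; smooth convex functions $f$ and $q_0\ge q_1\ge\dots\ge q_J$, where $q_{j+1}$ may depend on $\hat x_0,\dots,\hat x_j$. Set $\alpha_i=s_{i+1}-s_i$, $\beta_j=t_{j+1}-t_j$, $w_0=u_0=x_0$, $X(0)=0$, and $i=j=\tau=0$.
\WHILE{$\tau<T$}
\STATE {\bf 1.} If $\tau=s_i$, set $\tilde x_i=(X(s_i)+\alpha_iw_i)/s_{i+1}$ and evaluate $\nabla f(\tilde x_i)$.
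\STATE \phantom{\bf 1.} If $\tau=t_j$, set $\hat x_j=(X(t_j)+\beta_ju_j)/t_{j+1}$ and evaluate $\nabla q_j(\hat x_j)$.
\STATE {\bf 2.} Compute
\begin{equation}\label{eq:z}
z=\argmin_y\Big\{\inner{\nabla f(\tilde x_i)+\nabla q_j(\hat x_j)}{y}+h(y)+\frac{\|y-w_i\|^2}{2\alpha_i}+\frac{\|y-u_j\|^2}{2\beta_j}\Big\}.
\end{equation}
Set $\tau^+=\min\{s_{i+1},t_{j+1}\}$ and $X(\tau^+)=X(\tau)+(\tau^+-\tau)z$, and then $\tau\leftarrow\tau^+$.
\STATE {\bf 3.} If $\tau=s_{i+1}$, set $w_{i+1}=(X(s_{i+1})-X(s_i))/\alpha_i$ and $i\leftarrow i+1$.
\STATE \phantom{\bf 3.} If $\tau=t_{j+1}$, set $u_{j+1}=(X(t_{j+1})-X(t_j))/\beta_j$ and $j\leftarrow j+1$.
\ENDWHILE
\ENSURE $\bar x(T)$, where $\bar x(\tau):=X(\tau)/\tau$.
\end{algorithmic}
\end{algorithm}

A run evaluates $I$ gradients of $f$, $J$ gradients of the $q_j$, and at most $I+J-1$ proximal mappings of $h$. The first gradient of $f$ is always $\nabla f(x_0)$.

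\begin{lemma}\label{lem:acg}
Let $f$ be $L_f$-smooth and $q_j$ be $H_j$-smooth. Suppose that $L_f\alpha_i^2\le s_{i+1}$ and $H_j\beta_j^2\le t_{j+1}$ for all $i<I$ and $j<J$. If $t_j>0$ is a node of both grids, then for every $x\in\dom h$,
\begin{equation}\label{eq:acg}
t_j\,(\phi+q_j)(\bar x(t_j))\le t_j\phi(x)+\sum_{l<j}\beta_l\,\ell_{q_l}(x;\hat x_l)+\|x-x_0\|^2 .
\end{equation}
\end{lemma}

For $L>0$, let $\cG(L,T)$ be the grid formed by $T$ and the numbers $i^2/(4L)<T$, $i=0,1,\dots$, and let $\cG(0,T):=\{0,T\}$. This grid has at most $1+2\sqrt{LT}$ intervals. Consecutive nodes $s<s'$ of it, or of any refinement of it, satisfy $2\sqrt L(\sqrt{s'}-\sqrt s)\le1$, and hence $L(s'-s)^2\le s'$.

In particular, let $\psi=f_1+f_2+h$ with $f_i$ convex and $L_i$-smooth. Run Algorithm~\ref{alg:acg} with $f=f_1$, $q_j\equiv f_2$ and the grids $\cG(L_1,T)$, $\cG(L_2,T)$, and call the output $\mathrm{ACG}(\psi,x_0,T)$. By \eqref{eq:acg} and convexity,
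\begin{equation}\label{eq:plain}
\psi(\mathrm{ACG}(\psi,x_0,T))\le\psi(x)+\|x-x_0\|^2/T\qquad\text{for all }x.
\end{equation}

\subsection{From a small gap to a small subgradient}

The next routine adapts accumulative regularization~\cite{LOZ} to two clocks. A smooth term is replaced by a quadratic majorant once the regularization exceeds its smoothness constant. This keeps the two gradient counts independent of each other.

\begin{algorithm}[H]
\caption{Subgradient Reduction}\label{alg:ar}
\begin{algorithmic}
\REQUIRE $\psi_0=f_1+f_2+h$ with $f_i$ convex and $L_i$-smooth, $y_0\in\dom h$, and $T>0$. Set $\sigma_k=4^k/T$, $k_i=\min\{k\ge0:\sigma_k\ge L_i\}$, and $K=\max\{k_1,k_2\}$.
\FOR{$k=0,\dots,K$}
\STATE {\bf 1.} Form $\psi_{k+1}$ from $\psi_k$ by adding $\frac{\sigma_k}2\|\cdot-y_k\|^2$ and, for each $i$ with $k_i=k$, replacing $f_i$ by $\ell_{f_i}(\cdot;y_k)+\frac{L_i}2\|\cdot-y_k\|^2$.
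\STATE {\bf 2.} If $k<K$, set $y_{k+1}=\mathrm{ACG}(\psi_{k+1},y_k,32/\sigma_k)$. Here the quadratics from Step 1 are merged into $h$, and a replaced term is treated as the zero function with constant $0$.
\ENDFOR
\ENSURE $y=\argmin\psi_{K+1}$ (one proximal mapping) and
\[
v=\sum_{i=1}^2\big[\nabla f_i(y)-\nabla f_i(y_{k_i})-L_i(y-y_{k_i})\big]-\sum_{k=0}^K\sigma_k(y-y_k).
\]
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:ar}
Let $\Delta:=\psi_0(y_0)-\inf\psi_0<\infty$. The output of Algorithm~\ref{alg:ar} satisfies
\[
v\in\partial\psi_0(y),\qquad\|v\|\le9\sqrt{\Delta/T},\qquad\psi_0(y)\le\psi_0(y_0).
\]
For $i=1,2$, the algorithm evaluates $\nabla f_i$ at most $2+26\sqrt{L_iT}$ times. It uses no more proximal mappings than gradients.
\end{lemma}

\section{Dual Algorithm: Augmented Lagrangian with Decreasing Penalty}\label{sec:dual}

\begin{assumption}\label{ass}
Problem \eqref{eq:SP} and the initial point $x_0\in\dom h$ satisfy:
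\begin{enumerate}[label={\rm(\alph*)},nosep]
\item $f$ is convex and $L_f$-smooth and $\|A\|\le L_A$, where $L_f,L_A>0$;
\item $h$ and $g$ are proper, closed, convex and simple, and $\dom h$ has diameter at most $D\in(0,\infty]$;
\item $\cL$ has a saddle point $(x_*,\lambda_*)$ with $\|x_*-x_0\|\le R_0\le D$ and $\|\lambda_*\|\le R_\Lambda$.
\end{enumerate}
\end{assumption}

For \eqref{eq:LC} with $D<\infty$, part (c) follows from Slater's condition, so this covers the setting of~\cite{BL}.

\subsection{The method}

The method has parameters $0<T_0\le T\le\omega$. At node $t_j$ it uses the penalty
\begin{equation}\label{eq:rho}
\rho_j:=\frac{\omega^2}{\max\{t_j,T_0\}},
\end{equation}
which is constant until time $T_0$ and decreases afterwards. Let $\Psi_0:=g+\|\cdot\|^2/(2\rho_0)$, and define recursively
\begin{equation}\label{eq:q}
q_j(x):=\max_\lambda\{\inner{\lambda}{Ax}-\Psi_j(\lambda)\},\qquad
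\Psi_{j+1}:=\Psi_j+\frac12\Big(\frac1{\rho_{j+1}}-\frac1{\rho_j}\Big)\|\cdot-\lambda_j\|^2 .
\end{equation}
Here $\Lambda_j(x)$ denotes the maximizer in \eqref{eq:q}, and $\lambda_j:=\Lambda_j(\hat x_j)$. Up to a constant, $\Psi_j=g+\|\cdot-\nu_j\|^2/(2\rho_j)$, where
\begin{equation}\label{eq:nu}
\nu_0=0,\qquad\frac{\nu_{j+1}}{\rho_{j+1}}=\frac{\nu_j}{\rho_j}+\Big(\frac1{\rho_{j+1}}-\frac1{\rho_j}\Big)\lambda_j .
\end{equation}
Thus $q_j$ is convex and $\rho_jL_A^2$-smooth, $q_{j+1}\le q_j$, and $\Lambda_j(x)=\prox_{\rho_jg}(\nu_j+\rho_jAx)$. Moreover,
\begin{equation}\label{eq:r}
\nabla q_j(x)=A^\top\Lambda_j(x),\qquad r_j(x):=\frac{\Lambda_j(x)-\nu_j}{\rho_j}\in Ax-\partial g(\Lambda_j(x)).
\end{equation}

For problem \eqref{eq:LC} we have $r_j(x)=Ax-b$. Up to a constant, $\phi+q_j$ is then the augmented Lagrangian $\phi(x)+\inner{\nu_j}{Ax-b}+\frac{\rho_j}2\|Ax-b\|^2$, and \eqref{eq:nu} becomes
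\[
\nu_{j+1}=\nu_j+(\rho_j-\rho_{j+1})(A\hat x_j-b).
\]
The multiplier therefore takes over the part of the penalty that is released.

\begin{algorithm}[H]
\caption{Decreasing-Penalty ALM}\label{alg:alm}
\begin{algorithmic}
\REQUIRE $x_0\in\dom h$, $\eps>0$, and $0<T_0\le T\le\omega$. Let $\{s_i\}$ be the grid $\cG(L_f,T)\cup\{T_0\}$. Let $\{t_j\}$ be the grid $\cG(\omega^2L_A^2/T_0,\,T_0)$, continued up to $t_J=T$ by $t_{j+1}=\min\{T,(1+1/(\omega L_A))t_j\}$.
\STATE {\bf 1.} Run Algorithm~\ref{alg:acg} with the functions \eqref{eq:q} until time $T_0$, and set
\[
\bar r=\frac1{\omega^2}\sum_{j:\,t_j<T_0}\beta_j\lambda_j .
\]
If $\|\bar r\|>\eps/2$, then \textbf{reject} and stop.
\STATE {\bf 2.} Continue the same run until time $T$.
\STATE {\bf 3.} Call Algorithm~\ref{alg:ar} with $(f_1,L_1)=(f,L_f)$, $(f_2,L_2)=(q_J,\rho_JL_A^2)$, $y_0=\bar x(T)$ and parameter $T$. Let $(x,v)$ be its output.
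\ENSURE $(x,\lambda)=(x,\Lambda_J(x))$, together with $v$ and $r=r_J(x)$.
\end{algorithmic}
\end{algorithm}

By \eqref{eq:r}, the output satisfies both inclusions in \eqref{eq:KKT}, so its accuracy can be checked. Step 1 uses a large penalty to reach near feasibility. Step 2 lowers the penalty, at a cost of $\cO(1+\omega L_A)$ products per halving, until stationarity is cheap to obtain in Step 3. The main point of the analysis is that the feasibility errors made in Step 2 do not accumulate (Lemma~\ref{lem:key}).

\subsection{Complexity}

The following results hold under Assumption~\ref{ass} for every $\eps>0$. In each of them, the number of proximal mappings of $h$ and $g$ is $\cO(N_f+N_A)$.

\begin{theorem}\label{thm:bdd}
Let $D<\infty$. Run Algorithm~\ref{alg:alm} with $\omega=T=12D/\eps$ and $T_0=2^{-k}T$ for $k=0,1,\dots$, storing $\nabla f(x_0)$, until a run is not rejected. The output is an $\eps$-primal-dual solution, and in total
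\[
N_f=\cO\Big(1+\sqrt{\frac{L_fD}{\eps}}\Big),\qquad
N_A=\cO\Big(\Big(1+\frac{L_AD}{\eps}\Big)\log\Big(2+\frac{R_\Lambda}{D}\Big)\Big).
\]
\end{theorem}

The same procedure works when no multiplier exists.

\begin{corollary}\label{cor:noCQ}
Let \eqref{eq:LC} be feasible with $D<\infty$, and drop Assumption~\ref{ass}(c). For every $\lambda\in\R^m$, Theorem~\ref{thm:bdd} holds with $R_\Lambda$ replaced by $\|\lambda\|+(\hat\phi_*-d(\lambda))/\eps$. In particular, it holds with $R_\Lambda$ replaced by $(\hat\phi_*-\min\phi)/\eps$.
\end{corollary}

\noindent\textbf{Remark.} Separate tolerances $\|v\|\le\eps_1$ and $\|Ax-b\|\le\eps_2$ reduce to a single one after multiplying $(A,b)$ by $\eps_1/\eps_2$. The bound on $N_A$ becomes $\cO((1+L_AD/\eps_2)\log(2+R_\Lambda\eps_2/(D\eps_1)))$, which is only logarithmic in $1/\eps_1$.

\medskip
The next result allows $D=\infty$.

\begin{theorem}\label{thm:unb}
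Let $R_0>0$. Algorithm~\ref{alg:alm} with $T_0=T=12R_0/\eps$ and $\omega=12\max\{R_0,R_\Lambda\}/\eps$ returns an $\eps$-primal-dual solution, with
\[
N_f=\cO\Big(1+\sqrt{\frac{L_fR_0}{\eps}}\Big),\qquad N_A=\cO\Big(1+\frac{L_A(R_0+R_\Lambda)}{\eps}\Big).
\]
\end{theorem}

If only the total cost matters, no distance has to be known.

\begin{algorithm}[H]
\caption{Decreasing-Penalty ALM with Budget Doubling}\label{alg:univ}
\begin{algorithmic}
\REQUIRE $x_0\in\dom h$, $\eps>0$, $L_f$ and $L_A$.
\FOR{$B=1,2,4,\dots$}
\STATE {\bf 1.} For $S=1,2,4,\dots,B$, until some run is not rejected, run Algorithm~\ref{alg:alm} with
\[
\omega=\frac{B}{SL_A},\qquad T=\min\Big\{\omega,\frac{B^2}{L_f}\Big\},\qquad T_0=2^{1-S}T.
\]
\STATE {\bf 2.} If Step 1 produced an output with $\|v\|\le\eps$ and $\|r\|\le\eps$, \textbf{return} it.
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:univ}
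Algorithm~\ref{alg:univ} returns an $\eps$-primal-dual solution with
\[
N_f+N_A=\cO\big(\min\{N_f^{\rm b}+N_A^{\rm b},\ N_f^{\rm u}+N_A^{\rm u}\}\big).
\]
If instead $D<\infty$ is known and $L_f,L_A$ are not, use $\omega=T=12D/\eps$ and $T_0=2^{1-S}T$ in Step 1, with $B^2/T$ and $B/(S\omega)$ in place of $L_f$ and $L_A$. This variant returns an $\eps$-primal-dual solution with $N_f+N_A=\cO(N_f^{\rm b}+N_A^{\rm b})$.
\end{theorem}

\section{Lower Complexity Bounds}\label{sec:lower}

Fix $L_f,L_A,R_0,R_\Lambda>0$ and $D\in[R_0,\infty]$. Let $\mathcal P$ be the class of problems \eqref{eq:LC}, of all dimensions, that satisfy Assumption~\ref{ass} and Slater's condition (some feasible point lies in the relative interior of $\dom h$). A \emph{method} is given these parameters and has full knowledge of $h$, $b$ and $x_0$. It learns about $f$ from an oracle returning $(f(x),\nabla f(x))$, and about $A$ from products with $A$ or $A^\top$. It may be randomized, and no linear-span condition is imposed.

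We call $(N_f,N_A)$ \emph{achievable} if some method, on every problem in $\mathcal P$, makes at most $N_f$ and $N_A$ calls of the two kinds and returns an $\eps$-primal-dual solution with probability at least $1/2$.

\begin{theorem}\label{thm:lower}
Let $0<\eps\le L_AD/12$ and $c=1/72$. Every achievable pair satisfies:
\begin{enumerate}[label={\rm(\alph*)}]
\item $N_f+1\ge c\sqrt{L_fR_0/\eps}$ and $N_A+1\ge cL_AR_0/\eps$;
\item $N_A+1\ge c\,\dfrac{L_A\min\{D,R_\Lambda\}}{\eps}\,\log\Big(3\max\Big\{1,\dfrac{R_\Lambda}{D}\Big\}\Big)$;
\item if $D<\infty$, then $N_f+1\ge c\sqrt{L_fD/\eps}$ or $N_A+1\ge cL_AR_\Lambda/\eps$.
\end{enumerate}
\end{theorem}

Part (a) is essentially classical~\cite{Nem,OX}. Part (b) produces the logarithm. Part (c) shows that no method combines the gradient count $N_f^{\rm u}$ with the product count $N_A^{\rm b}$ in general. Together they settle the complexity.

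\begin{corollary}\label{cor:tight}
Let $0<\eps\le L_AD/12$. Every achievable pair satisfies, componentwise,
\[
(N_f+1,N_A+1)=\Omega\big((N_f^{\rm b},N_A^{\rm b})\big)\qquad\text{or}\qquad(N_f+1,N_A+1)=\Omega\big((N_f^{\rm u},N_A^{\rm u})\big).
\]
Hence Algorithm~\ref{alg:univ} has optimal total cost. If $R_0=D<\infty$, which is the class studied in~\cite{BL}, both counts in Theorem~\ref{thm:bdd} are optimal. If $D=\infty$, both counts in Theorem~\ref{thm:unb} are optimal.
\end{corollary}

\noindent\textbf{Remark.} A restriction of the form $\eps=\cO(L_AD)$ is needed. If $\eps\ge L_AD$, every $x\in\dom h$ satisfies $\|Ax-b\|\le\eps$, so one may take $\lambda=0$ and never use $A$.

\section{Proofs of Main Complexity Results}\label{sec:proofs}

\subsection{Analysis of Algorithm~\ref{alg:alm}}

The grids satisfy the hypotheses of Lemma~\ref{lem:acg} with $H_j=\rho_jL_A^2$. For $\{s_i\}$, and for $t_j<T_0$, this is the property of $\cG$ noted in Section~\ref{sec:primal}. For $t_j\ge T_0$ we have $\beta_j\le t_j/(\omega L_A)$, so $\rho_jL_A^2\beta_j^2\le t_j$. Both $T_0$ and $T$ are nodes of both grids. Write
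\[
P_j:=\phi+q_j,\qquad\bar\lambda_j:=\frac1{t_j}\sum_{l<j}\beta_l\lambda_l .
\]
Since $\Psi_j$ is $\rho_j^{-1}$-strongly convex, for all $x$ and $\lambda$ we have
\begin{equation}\label{eq:sc}
\inner{\lambda}{Ax}-\Psi_j(\lambda)\le q_j(x)-\frac1{2\rho_j}\|\lambda-\Lambda_j(x)\|^2 .
\end{equation}

\begin{lemma}\label{lem:key}
For $t_j\in\{T_0,T\}$ and every $x\in\dom h$,
\begin{equation}\label{eq:gap}
P_j(\bar x(t_j))\le\phi(x)+\inner{\bar\lambda_j}{Ax}-\Psi_j(\bar\lambda_j)+\frac{\|x-x_0\|^2}{t_j}.
\end{equation}
Moreover, for every $x\in\dom h$,
\begin{equation}\label{eq:key}
T\big[P_J(\bar x(T))-P_J(x)\big]+\frac{\omega^2}2\|r_J(x)-\bar r\|^2\le\|x-x_0\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
We first show by induction that, whenever $t_j\ge T_0$,
\begin{equation}\label{eq:jensen}
t_j\Psi_j(\bar\lambda_j)\le\sum_{l<j}\beta_l\Psi_l(\lambda_l).
\end{equation}
If $t_j=T_0$, then $\Psi_l=\Psi_0$ for all $l\le j$, and \eqref{eq:jensen} is Jensen's inequality. Suppose that it holds for some $j<J$ with $t_j\ge T_0$. The function $\Psi_j$ is $(t_j/\omega^2)$-strongly convex and $t_{j+1}\bar\lambda_{j+1}=t_j\bar\lambda_j+\beta_j\lambda_j$. Hence
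\[
t_{j+1}\Psi_j(\bar\lambda_{j+1})\le t_j\Psi_j(\bar\lambda_j)+\beta_j\Psi_j(\lambda_j)-\frac{t_j^2\beta_j}{2\omega^2t_{j+1}}\|\bar\lambda_j-\lambda_j\|^2 .
\]
On the other hand, $\rho_{j+1}^{-1}-\rho_j^{-1}=\beta_j/\omega^2$ and $\bar\lambda_{j+1}-\lambda_j=(t_j/t_{j+1})(\bar\lambda_j-\lambda_j)$. So \eqref{eq:q} gives
\[
t_{j+1}\big[\Psi_{j+1}(\bar\lambda_{j+1})-\Psi_j(\bar\lambda_{j+1})\big]=\frac{t_j^2\beta_j}{2\omega^2t_{j+1}}\|\bar\lambda_j-\lambda_j\|^2 .
\]
When the two displays are added, the quadratic terms cancel, and \eqref{eq:jensen} follows for $j+1$.

By \eqref{eq:q} and \eqref{eq:r}, $\ell_{q_l}(x;\hat x_l)=\inner{\lambda_l}{Ax}-\Psi_l(\lambda_l)$. Substituting this into \eqref{eq:acg} and using \eqref{eq:jensen} proves \eqref{eq:gap}.

Finally, \eqref{eq:rho} and \eqref{eq:nu} give
\[
\frac{\bar\lambda_J}{\rho_J}=\frac1{\omega^2}\sum_{l<J}\beta_l\lambda_l,\qquad
\frac{\nu_J}{\rho_J}=\frac1{\omega^2}\sum_{l<J:\,t_l\ge T_0}\beta_l\lambda_l .
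\]
Thus $(\bar\lambda_J-\nu_J)/\rho_J=\bar r$, and therefore $\bar\lambda_J-\Lambda_J(x)=\rho_J(\bar r-r_J(x))$. Combining \eqref{eq:gap} for $j=J$ with \eqref{eq:sc} for $\lambda=\bar\lambda_J$, and using $\rho_JT=\omega^2$, we obtain \eqref{eq:key}.
\end{proof}

Inequality \eqref{eq:key} says that every point near $x_0$ that improves on $\bar x(T)$ has a residual close to $\bar r$, however far the penalty has been lowered.

\begin{proposition}\label{prop:run}
A run of Algorithm~\ref{alg:alm} has the following properties.
\begin{enumerate}[label={\rm(\alph*)}]
\item A rejected run uses $\nabla f(x_0)$, at most $2\sqrt{L_fT_0}$ further gradients, and $\cO(1+\omega L_A)$ products. Any run uses $\cO(1+\sqrt{L_fT})$ gradients and $\cO((1+\omega L_A)(1+\log(T/T_0)))$ products.
\item If $\omega\ge12R_0/\eps$ and $\rho_0\ge12R_\Lambda/\eps$, the run is not rejected.
\item If $T\ge12D/\eps$ and the run is not rejected, it returns an $\eps$-primal-dual solution.
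\item If $T_0=T\ge12R_0/\eps$ and $\omega\ge12R_\Lambda/\eps$, the run returns an $\eps$-primal-dual solution.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) A gradient of $q_j$ costs two products and one proximal mapping of $g$. In $[0,T_0]$, the two grids have at most $1+2\sqrt{L_fT_0}$ and $1+2\omega L_A$ intervals. In $[0,T]$, the first grid has at most $2+2\sqrt{L_fT}$ intervals. In $[T_0,T]$, the second has at most $1+(1+\omega L_A)\log(T/T_0)$, because $\log(1+1/a)\ge1/(1+a)$ for $a>0$. Lemma~\ref{lem:ar} bounds the cost of Step 3, where $\sqrt{L_2T}=\omega L_A$.

(b) Let $\cL_*:=\sup_\lambda\cL(x_*,\lambda)=d(\lambda_*)$. Apply \eqref{eq:gap} with $t_j=T_0$ and $x=x_*$. Here $\Psi_j=\Psi_0$ and $\bar\lambda_j=\rho_0\bar r$, so
\begin{equation}\label{eq:up}
P_0(\bar x(T_0))\le\cL_*-\frac{\rho_0}2\|\bar r\|^2+\frac{R_0^2}{T_0}.
\end{equation}
By \eqref{eq:q}, $P_0\ge d(\lambda)-\|\lambda\|^2/(2\rho_0)$ for every $\lambda$. As $\rho_0T_0=\omega^2$, it follows that
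\begin{equation}\label{eq:test}
\|\bar r\|^2\le\frac{\|\lambda\|^2}{\rho_0^2}+\frac{2(\cL_*-d(\lambda))}{\rho_0}+\frac{2R_0^2}{\omega^2}.
\end{equation}
For $\lambda=\lambda_*$, the right-hand side is at most $\eps^2/48$.

(c) By \eqref{eq:key}, $P_J(\bar x(T))-\inf P_J\le D^2/T$. Lemma~\ref{lem:ar} then gives $\|v\|\le9D/T\le\eps$ and $P_J(x)\le P_J(\bar x(T))$ for the output $x$. Applying \eqref{eq:key} to this $x$ yields $\|r-\bar r\|\le\sqrt2D/\omega\le\eps/2$. Since $\|\bar r\|\le\eps/2$, we get $\|r\|\le\eps$.

(d) Now $P_J=P_0$, $\nu_J=0$ and $\rho:=\rho_J=\rho_0=\omega^2/T\ge\omega\ge T$. By (b), the run is not rejected. Inequality \eqref{eq:sc} with $\lambda=\lambda_*$ gives, for all $x\in\dom h$,
\begin{equation}\label{eq:low}
P_0(x)\ge\cL_*-\frac{R_\Lambda^2}{2\rho}+\frac1{2\rho}\|\Lambda_0(x)-\lambda_*\|^2 .
\end{equation}
By \eqref{eq:up} and \eqref{eq:low}, the gap $\Delta=P_0(\bar x(T))-\inf P_0$ satisfies
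\[
\frac\Delta T\le\frac{R_0^2}{T^2}+\frac{R_\Lambda^2}{2\omega^2}\le\frac32\Big(\frac\eps{12}\Big)^2 .
\]
Hence $\|v\|\le9\sqrt{\Delta/T}\le\eps$. The output $x$ has $P_0(x)\le P_0(\bar x(T))$, so the same two inequalities give $\|\lambda-\lambda_*\|^2\le R_\Lambda^2+2\rho R_0^2/T$ for $\lambda=\Lambda_0(x)$. Therefore
\[
\|r\|=\frac{\|\lambda\|}\rho\le\frac{2R_\Lambda}\rho+\frac{\sqrt2R_0}\omega\le\eps.\qedhere
\]
\end{proof}

\subsection{Proofs of the upper bounds}

\begin{proof}[Proof of Theorem~\ref{thm:bdd}]
Run $k$ has $\rho_0=2^k\cdot12D/\eps$. By Proposition~\ref{prop:run}(b) and $R_0\le D$, it is not rejected once $2^k\ge R_\Lambda/D$. So the last index $k$ satisfies $k+1=\cO(\log(2+R_\Lambda/D))$, and the output is correct by part (c). By part (a), the rejected runs together use at most $1+2\sqrt{L_fT}\sum_{l\ge0}2^{-l/2}$ gradients and $\cO(k(1+\omega L_A))$ products. The last run uses $\cO(1+\sqrt{L_fT})$ gradients and $\cO((k+1)(1+\omega L_A))$ products.
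\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:noCQ}]
A solution $x_*$ exists because $\phi$ is closed and $\dom h$ is bounded. Parts (a) and (c) of Proposition~\ref{prop:run} do not use a multiplier. Neither does \eqref{eq:test}, in which we take $\cL_*=\hat\phi_*$ and $R_0=D$. If $2^kD\ge\|\lambda\|+(\hat\phi_*-d(\lambda))/\eps$, the right-hand side of \eqref{eq:test} is at most $(\frac1{144}+\frac16+\frac2{144})\eps^2<\eps^2/4$. The rest of the preceding proof is unchanged. The last claim is the case $\lambda=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unb}]
This follows from parts (a) and (d) of Proposition~\ref{prop:run}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:univ}]
By Proposition~\ref{prop:run}(a), a rejected run with indices $(B,S)$ costs $\cO(B/S+2^{-S/2}B)$ calls, and a completed run costs $\cO(B)$. As $S$ ranges over powers of two, round $B$ costs $\cO(B)$. It remains to bound the first successful $B$.

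If $B\ge12L_A\max\{R_0,R_\Lambda\}/\eps$ and $B^2\ge12L_fR_0/\eps$, the run with $S=1$ succeeds by part (d). This gives the bound $\cO(N_f^{\rm u}+N_A^{\rm u})$.

Now let $D<\infty$, and let $S_*\in\{1,2,4,\dots\}$ be minimal with $2^{S_*-1}\ge R_\Lambda/D$. Suppose that $B\ge S_*\max\{1,12L_AD/\eps\}$ and $B^2\ge12L_fD/\eps$. Every run with $S\le S_*$ then has $\omega\ge T\ge12D/\eps$. The run with $S=S_*$ has $\rho_0\ge2^{S_*-1}\omega\ge12R_\Lambda/\eps$, so it would not be rejected, by part (b). Hence the first run that is not rejected has $S\le S_*$, and it succeeds by part (c). This gives the bound $\cO(N_f^{\rm b}+N_A^{\rm b})$.

In the variant, the cost of a round and the inclusions in \eqref{eq:KKT} do not depend on the guessed constants being valid. For $B$ as in the previous paragraph and $S\le S_*$, the guesses are at least $L_f$ and $L_A$, so the same argument applies.
\end{proof}

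\subsection{Proofs of the lower bounds}

We use the following variant of \cite[Theorem 1.1]{DEM}. Since we need a fixed scale and a fixed input distribution, we prove it directly in Appendix~\ref{app:linear}.

\begin{lemma}\label{lem:linear}
Let $0<\sigma\le a/2$ and let $N\ge0$ be an integer. There are a fixed vector $e$ and a random symmetric matrix $M$, always satisfying
\[
\|M\|\le a,\qquad\|M^{-1}\|\le1/\sigma,\qquad\|M^{-1}e\|\le1,
\]
with the following property. Let $s,\eta>0$. If a randomized procedure makes at most $N$ products with $M$ and, with probability at least $1/4$, returns $w$ with $\|Mw-se\|\le\eta$, then
\begin{equation}\label{eq:linear}
N\ge\frac a{3\sigma}\log\frac{\sigma s}{2\eta}.
\end{equation}
\end{lemma}

When $\sigma s/(2\eta)=3$, the lemma gives $N+1\ge a/(3\sigma)$. This inequality is trivially true if $\sigma>a/2$, so in such applications we may assume $\sigma\le a/2$.

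\begin{proof}[Proof of Theorem~\ref{thm:lower}]
All instances have $x_0=0$. In each, $h$ is the indicator of a convex set $Q$ whose interior contains a feasible point.

(a) Let $Q$ be the ball of radius $R_0/2$ about $0$, let $s=R_0/4$, and let $x_*=sM^{-1}e$. In both instances below, $(x_*,0)$ is a saddle point.

For the bound on $N_A$, use Lemma~\ref{lem:linear} with $(a,\sigma,N)=(L_A,6\eps/s,N_A)$, and take $f=0$, $A=M$ and $b=se$. A successful output has $\|Mx-se\|\le\eps=\sigma s/6$. Hence $N_A+1\ge L_AR_0/(72\eps)$.

For the bound on $N_f$, use $(a,\sigma,N)=(\sqrt{L_f},\sqrt{6\eps/s},2N_f)$, and take $f(x)=\frac12\|Mx-se\|^2$, $A=0$ and $b=0$. An oracle call for $f$ is simulated by two products with $M$. A successful output satisfies
\[
\|Mx-se\|^2=\inner{\nabla f(x)}{x-x_*}\le\inner{v}{x-x_*}\le\frac\eps\sigma\|Mx-se\|,
\]
so $\|Mx-se\|\le\eps/\sigma=\sigma s/6$. Hence $2N_f+1\ge\frac13\sqrt{L_fR_0/(24\eps)}$, which implies the claim.

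(b) Let $\sigma=6\eps/\min\{D,R_\Lambda\}$. If $\sigma>L_A/2$, then $\min\{D,R_\Lambda\}<12\eps/L_A\le D$, and the claimed lower bound is less than $1$. Otherwise use Lemma~\ref{lem:linear} with $(a,\sigma,N)=(L_A,\sigma,N_A)$. Take
\[
f(x)=-R_\Lambda\inner ex,\qquad A=M,\qquad b=0,\qquad Q=\{x:\|x\|\le D/2\}.
\]
Then $(0,R_\Lambda M^{-1}e)$ is a saddle point. A successful output has $\|Mx\|\le\eps$, so $\|x\|\le\eps/\sigma\le D/6$ and $x$ is interior to $Q$. Stationarity therefore means $\|M\lambda-R_\Lambda e\|\le\eps$. Now \eqref{eq:linear} with $s=R_\Lambda$ and $\eta=\eps$ gives the claim.

(c) Let $\gamma=D/5$. Take independent pairs $(M,e)$ and $(M',e')$ from Lemma~\ref{lem:linear}, with parameters
\[
(a,\sigma,N)=(L_A,\ 18\eps/R_\Lambda,\ N_A),\qquad(a',\sigma',N')=\big(\sqrt{L_f/2},\ \sqrt{6\eps/\gamma},\ 2N_f\big).
\]
If $\sigma>a/2$ or $\sigma'>a'/2$, one of the two claimed inequalities is trivial, so assume otherwise. For $x=(u,t,z)$ with $t\in\R$, define
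\[
f(x)=-R_\Lambda\inner eu+\tfrac12\|M'z-te'\|^2,\qquad Ax=Mu,\qquad b=0,
\]
\[
Q=\{(u,t,z):\|u\|\le t\le\gamma,\ \|z\|\le2\gamma\}.
\]
Since $\|e'\|\le a'$, the function $f$ is $2a'^2=L_f$-smooth. The set $Q$ has diameter at most $\sqrt{21}\,\gamma\le D$, and its interior contains the feasible point $(0,\gamma/2,0)$. The pair $(0,R_\Lambda M^{-1}e)$ is a saddle point. So the instance belongs to $\mathcal P$.

Consider a successful output $(x,\lambda)$. Put $z_*=M'^{-1}e'$ and $y=M'z-te'=M'(z-tz_*)$. There is a normal vector $(n_u,n_t,n_z)$ to $Q$ at $x$ such that
\[
v_u=M\lambda-R_\Lambda e+n_u,\qquad v_t=-\inner{e'}y+n_t,\qquad v_z=M'y+n_z
\]
all have norm at most $\eps$. As $\|tz_*\|\le\gamma$, we have $\inner{n_z}{z-tz_*}\ge0$. Hence $\|y\|^2\le\inner{v_z}{z-tz_*}\le\eps\|y\|/\sigma'$, which gives
\[
\|y\|\le\sigma'\gamma/6,\qquad\|z-tz_*\|\le\gamma/6 .
\]
Thus $\|z\|<2\gamma$ and $n_z=0$. It follows that $\inner{e'}y=\inner{z_*}{v_z}$, and so $|n_t|\le2\eps$. There are two cases.

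\textbf{Case 1)} If $t=\gamma$, then $\|M'z-\gamma e'\|\le\sigma'\gamma/6$.

\textbf{Case 2)} If $t<\gamma$, then $(n_u,n_t)$ lies in the polar of the cone $\{\|u\|\le t\}$, so $\|n_u\|\le-n_t\le2\eps$. Hence $\|M\lambda-R_\Lambda e\|\le3\eps=\sigma R_\Lambda/6$.

One of the two conclusions holds with probability at least $1/4$. The method can be simulated with $2N_f$ products with $M'$ and $N_A$ products with $M$. Apply Lemma~\ref{lem:linear} to the relevant matrix, treating the other one as internal randomness. We obtain $2N_f\ge\frac13\sqrt{L_fD/(60\eps)}$ or $N_A\ge L_AR_\Lambda/(54\eps)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tight}]
If $R_\Lambda\le D$, parts (a) and (b) of Theorem~\ref{thm:lower} give the second alternative. If $R_\Lambda>D$, part (b) gives $N_A+1=\Omega(N_A^{\rm b})$. By part (c), either $N_f+1=\Omega(N_f^{\rm b})$, which gives the first alternative, or $N_A+1=\Omega(L_AR_\Lambda/\eps)$, which together with part (a) gives the second. Finally, if $R_0=D$, then $N_f^{\rm u}=N_f^{\rm b}$ and $N_A^{\rm u}=\Omega(N_A^{\rm b})$.
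\end{proof}

\section{Concluding Remarks}\label{sec:concl}

We have characterized the numbers of gradients and matrix-vector products needed for an $\eps$-primal-dual solution of \eqref{eq:LC}, in terms of $L_f$, $L_A$, $R_0$, $R_\Lambda$, $D$ and $\eps\le L_AD/12$. On a bounded domain, a large multiplier costs exactly a logarithmic factor.

Some questions about adaptivity remain. Theorem~\ref{thm:univ} needs either $(L_f,L_A)$ or $D$, whereas two of the methods in~\cite{SGW} need no constants at all. We do not know whether the sharp bounds can be reached with no such input. When the distances are unknown, we control only the sum $N_f+N_A$. Finally, Algorithm~\ref{alg:alm} uses regularization and a nonclassical multiplier update, so it does not answer the question in~\cite{BL} about their accelerated ALM without perturbations.

\begin{thebibliography}{99}\small
\bibitem{AZ} Z. Allen-Zhu. How to make the gradients small stochastically: Even faster convex and nonconvex SGD. In \emph{NeurIPS}, 2018.
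\bibitem{BL} M. X. Burns and J. Liang. Improved analysis of restarted accelerated gradient and augmented Lagrangian methods via inexact proximal point frameworks. arXiv:2602.17878, 2026.
\bibitem{COZ} Y. Cai, A. Oikonomou, and W. Zheng. Accelerated algorithms for constrained nonconvex-nonconcave min-max optimization and comonotone inclusion. In \emph{ICML}, 2024.
\bibitem{CL} L. Chen and L. Luo. Near-optimal algorithms for making the gradient small in stochastic minimax optimization. \emph{J. Mach. Learn. Res.}, 25, 2024.
\bibitem{DD} D. Davis and D. Drusvyatskiy. Complexity of finding near-stationary points of convex functions stochastically. arXiv:1802.08556, 2018.
\bibitem{DEM} M. Derezi\'nski, E. N. Epperly, and R. A. Meyer. The matrix-vector complexity of $Ax=b$. arXiv:2602.04842, 2026.
\bibitem{Foster} D. J. Foster, A. Sekhari, O. Shamir, N. Srebro, K. Sridharan, and B. Woodworth. The complexity of making the gradient small in stochastic convex optimization. In \emph{COLT}, 2019.
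\bibitem{KF} D. Kim and J. A. Fessler. Optimizing the efficiency of first-order methods for decreasing the gradient of smooth convex functions. \emph{J. Optim. Theory Appl.}, 188, 2021.
\bibitem{LM} G. Lan and R. D. C. Monteiro. Iteration-complexity of first-order augmented Lagrangian methods for convex programming. \emph{Math. Program.}, 155, 2016.
\bibitem{LO} G. Lan and Y. Ouyang. Accelerated gradient sliding for structured convex optimization. \emph{Comput. Optim. Appl.}, 82, 2022.
\bibitem{LOZ} G. Lan, Y. Ouyang, and Z. Zhang. Optimal and parameter-free gradient minimization methods for convex and nonconvex optimization. arXiv:2310.12139, 2023.
\bibitem{LMei} Z. Lu and S. Mei. Accelerated first-order methods for convex optimization with locally Lipschitz continuous gradient. \emph{SIAM J. Optim.}, 33, 2023.
\bibitem{LZ} Z. Lu and Z. Zhou. Iteration-complexity of first-order augmented Lagrangian methods for convex conic programming. \emph{SIAM J. Optim.}, 33, 2023.
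\bibitem{Nem} A. S. Nemirovsky. Information-based complexity of linear operator equations. \emph{J. Complexity}, 8, 1992.
\bibitem{Nes} Y. Nesterov. Smooth minimization of non-smooth functions. \emph{Math. Program.}, 103, 2005.
\bibitem{NGGD} Y. Nesterov, A. Gasnikov, S. Guminov, and P. Dvurechensky. Primal-dual accelerated gradient methods with small-dimensional relaxation oracle. \emph{Optim. Methods Softw.}, 36, 2021.
\bibitem{OX} Y. Ouyang and Y. Xu. Lower complexity bounds of first-order methods for convex-concave bilinear saddle-point problems. \emph{Math. Program.}, 185, 2021.
\bibitem{SGW} A. Sujanani, S. Ghadimi, and H. Wolkowicz. Optimal nonergodic primal-dual complexity of efficient inexact parameter-free augmented Lagrangian methods. arXiv:2608.03170, 2026.
\bibitem{YR} T. Yoon and E. K. Ryu. Accelerated algorithms for smooth convex-concave minimax problems with $\cO(1/k^2)$ rate on squared gradient norm. In \emph{ICML}, 2021.
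\bibitem{ZJ} J. Zhang and P. Jaillet. Multi-timescale primal dual hybrid gradient with application to distributed optimization. arXiv:2506.15387, 2025.
\end{thebibliography}

\appendix

\section{Deferred Proofs for the Primal Algorithms}\label{app:primal}

\begin{proof}[Proof of Lemma~\ref{lem:acg}]
By truncating both grids we may assume that the common node is $t_J=T$. Let $z(\cdot)$ be the step function that equals the point \eqref{eq:z} on the corresponding interval $(\tau,\tau^+]$. Then $\bar x(\tau)$, $w_{i+1}$ and $u_{j+1}$ are the averages of $z(\cdot)$ over $(0,\tau]$, $(s_i,s_{i+1}]$ and $(t_j,t_{j+1}]$, respectively.

We have $\bar x(t_{j+1})-\hat x_j=\beta_j(u_{j+1}-u_j)/t_{j+1}$. Using $q_{j+1}\le q_j$, smoothness, convexity and $H_j\beta_j^2\le t_{j+1}$, we get
\begin{align*}
t_{j+1}q_{j+1}(\bar x(t_{j+1}))&\le t_{j+1}\ell_{q_j}(\bar x(t_{j+1});\hat x_j)+\tfrac12\|u_{j+1}-u_j\|^2\\
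&\le t_jq_j(\bar x(t_j))+\beta_j\ell_{q_j}(u_{j+1};\hat x_j)+\tfrac12\|u_{j+1}-u_j\|^2,
\end{align*}
where the first term of the last line is absent for $j=0$. The same inequality holds for $f$ on its own grid. For $\tau\in(s_i,s_{i+1}]\cap(t_j,t_{j+1}]$, put $m_\tau:=\ell_f(\cdot;\tilde x_i)+\ell_{q_j}(\cdot;\hat x_j)+h$. Summing both families of inequalities and applying Jensen's inequality to $h$ gives
\begin{equation}\label{eq:A1}
T(\phi+q_J)(\bar x(T))\le\int_0^Tm_\tau(z(\tau))\,d\tau+\frac12\sum_{i<I}\|w_{i+1}-w_i\|^2+\frac12\sum_{j<J}\|u_{j+1}-u_j\|^2 .
\end{equation}

Fix $x\in\dom h$ and let $V(w,z):=\inner{z-w}{x-z}=\frac12(\|x-w\|^2-\|x-z\|^2-\|z-w\|^2)$. The optimality condition of \eqref{eq:z} yields
\[
m_\tau(z(\tau))\le m_\tau(x)+\frac{V(w_i,z(\tau))}{\alpha_i}+\frac{V(u_j,z(\tau))}{\beta_j}.
\]
Since $V$ is concave in its second argument, integration gives
\[
\int_0^Tm_\tau(z(\tau))\,d\tau\le\int_0^Tm_\tau(x)\,d\tau+\sum_{i<I}V(w_i,w_{i+1})+\sum_{j<J}V(u_j,u_{j+1}).
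\]
The first sum telescopes to at most $\frac12\|x-x_0\|^2-\frac12\sum_i\|w_{i+1}-w_i\|^2$, and likewise for the second. Substituting into \eqref{eq:A1} and using $\ell_f(x;\tilde x_i)\le f(x)$ proves \eqref{eq:acg}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ar}]
Let $\Delta_k:=\psi_k(y_k)-\inf\psi_k$. By construction, $\psi_{k+1}\ge\psi_k+\frac{\sigma_k}2\|\cdot-y_k\|^2$, with equality at $y_k$. Consequently,
\begin{equation}\label{eq:A2}
\psi_{k+1}(x)\le\psi_{k+1}(y_k)\quad\Longrightarrow\quad\sigma_k\|x-y_k\|^2\le2\Delta_k .
\end{equation}
Let $k<K$. Applying \eqref{eq:plain} and \eqref{eq:A2} to the minimizer of the strongly convex function $\psi_{k+1}$ gives $\Delta_{k+1}\le(\sigma_k/32)(2\Delta_k/\sigma_k)=\Delta_k/16$. Applying \eqref{eq:plain} with $x=y_k$ gives $\psi_{k+1}(y_{k+1})\le\psi_{k+1}(y_k)=\psi_k(y_k)$. Hence, for every $k\le K$,
\[
\psi_{k+1}(y)\le\psi_{K+1}(y)\le\psi_{K+1}(y_K)=\psi_K(y_K)\le\psi_k(y_k)=\psi_{k+1}(y_k).
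\]
The case $k=0$ shows that $\psi_0(y)\le\psi_1(y)\le\psi_0(y_0)$. Moreover, \eqref{eq:A2} gives
\[
\sigma_k\|y-y_k\|\le\sqrt{2\sigma_k\Delta_k}\le2^{-k}\sqrt{2\Delta/T}.
\]
The condition $0\in\partial\psi_{K+1}(y)$ is equivalent to $v\in\partial\psi_0(y)$. Each of the two brackets in the definition of $v$ has norm at most $2L_i\|y-y_{k_i}\|\le2\sigma_{k_i}\|y-y_{k_i}\|$. Thus $\|v\|\le(2+2+2)\sqrt{2\Delta/T}\le9\sqrt{\Delta/T}$.

For $k<k_i$ we have $\sigma_k<L_i$, so stage $k$ evaluates $\nabla f_i$ at most $1+2\sqrt{32L_i/\sigma_k}\le13\cdot2^{-k}\sqrt{L_iT}$ times. The only other evaluations are at $y_{k_i}$ and $y$. A replaced term has a grid with one interval, so no ACG call uses more proximal mappings than gradients. The final proximal mapping is charged to the gradients at $y$.
\end{proof}

\section{Deferred Proof for Linear Systems}\label{app:linear}

\begin{proof}[Proof of Lemma~\ref{lem:linear}]
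\textbf{Part 1) Construction.} Let $c_1=(a+\sigma)/2$, $c_2=(a-\sigma)/2$, $\theta=c_2/c_1$ and $J=2N+2$. Let $O_1,\dots,O_{J-1}$ be independent Haar-distributed orthogonal $p\times p$ matrices, where $p>2N$ is chosen in Part 2. Let $M$ be the symmetric block tridiagonal matrix with $J$ zero diagonal blocks whose $(i+1,i)$ block is $c_1O_i$ for odd $i$ and $c_2O_i$ for even $i$. Then $M$ is $c_1$ times an orthogonal matrix plus a matrix of norm at most $c_2$. So its singular values lie in $[\sigma,a]$.

Fix a unit vector $\xi_1\in\R^p$ and put $\xi_{i+1}=O_i\xi_i$. Let $\hat\xi_i\in\R^{Jp}$ equal $\xi_i$ in block $i$ and zero elsewhere, and let $\hat\xi_0=\hat\xi_{J+1}=0$. For $0\le j\le N$,
\[
M\hat\xi_{2j+1}=c_2\hat\xi_{2j}+c_1\hat\xi_{2j+2},\qquad M\hat\xi_{2j+2}=c_1\hat\xi_{2j+1}+c_2\hat\xi_{2j+3}.
\]
Define
\[
e=\sqrt{a\sigma}\,\hat\xi_1,\qquad
w_*=\frac{\sqrt{a\sigma}}{c_1}\sum_{j=0}^N(-\theta)^j\hat\xi_{2j+2},\qquad
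\zeta=\frac{\sqrt{a\sigma}}{c_1}\sum_{j=0}^N(-\theta)^{N-j}\hat\xi_{2j+1}.
\]
Since $c_1^2(1-\theta^2)=a\sigma$, we have $\|w_*\|\le1$ and $\|\zeta\|\le1$. The sums telescope under $M$, giving $Mw_*=e$ and $M\zeta=\sqrt{a\sigma}\,\hat\xi_J$. In particular, $\|M^{-1}e\|\le1$.

\medskip\noindent\textbf{Part 2) The last block stays hidden.} Let $\kappa=\sigma\theta^N/(3a)$. We claim that, for $p$ large enough, the output $w$ of any procedure making $N$ products satisfies
\begin{equation}\label{eq:hidden}
|\inner{\hat\xi_J}w|\le\kappa\|w\|\qquad\text{with probability at least }9/10 .
\end{equation}
We may condition on the internal randomness. We give the procedure a stronger oracle with $2N$ rounds. In round $l$ it submits a vector $y_{i,l}\in\R^p$ for every $i$, and receives $O_iy_{i,l}$ if $l$ is odd and $O_i^\top y_{i,l}$ if $l$ is even. Two rounds simulate one product with $M$.

By Gram--Schmidt, we may assume that each query is a unit vector orthogonal to the subspace on which the queried map is already known. After $k$ rounds, $O_i$ is then known on a subspace $K_{i,k}$ with an orthonormal basis formed by the vectors $y_{i,l}$ ($l\le k$ odd) and $O_i^\top y_{i,l}$ ($l\le k$ even). By induction on $k$ and the invariance of Haar measure, the following holds given the first $k$ rounds: the $O_i$ are independent, and $O_i$ maps $K_{i,k}^\perp$ onto $(O_iK_{i,k})^\perp$ by a uniformly random isometry.

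For $0\le k\le2N$, let $\delta_k$ be the supremum of $\E\inner y{\xi_i}^2$ over $k+2\le i\le J$ and over unit vectors $y$ determined by the first $k$ rounds. Fix such a $y$ and an index $i$ with $k+1\le i<J$, and let $\Pi$ be the projector onto $K_{i,k}$. Condition on the first $k$ rounds and on $O_1,\dots,O_{i-1}$, which determine $\xi_i$. Then $\xi_{i+1}$ equals $O_i\Pi\xi_i$ plus a vector that is uniform on a centered sphere of radius at most $1$ in a subspace of dimension $p-k$. Hence
\[
\E\inner y{\xi_{i+1}}^2\le\E\|\Pi\xi_i\|^2+\frac1{p-2N},\qquad
\|\Pi\xi_i\|^2=\sum_{l\le k\text{ odd}}\inner{y_{i,l}}{\xi_i}^2+\sum_{l\le k\text{ even}}\inner{y_{i,l}}{\xi_{i+1}}^2 .
\]
The vector $y_{i,l}$ is determined by the first $l-1$ rounds, and $i\ge(l-1)+2$. So $\delta_k\le\sum_{l<k}\delta_l+1/(p-2N)$, and by induction $\delta_k\le2^k/(p-2N)$. Apply this with $k=2N$ to the normalized last block of $w$. Markov's inequality gives \eqref{eq:hidden} as soon as $p\ge2N+10\cdot4^N/\kappa^2$.

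\medskip\noindent\textbf{Part 3) The residual.} Let $\Gamma=\|Mw-se\|$. Then $\|w\|\le s+\Gamma/\sigma$. Also, $|\inner\zeta e|=a\sigma\theta^N/c_1\ge\sigma\theta^N$. On the event \eqref{eq:hidden},
\[
\Gamma\ge|\inner\zeta{Mw-se}|\ge s\sigma\theta^N-a\kappa\Big(s+\frac\Gamma\sigma\Big)\ge\frac23s\sigma\theta^N-\frac\Gamma3 .
\]
Thus $\Gamma\ge\frac12s\sigma\theta^N\ge\frac12s\sigma\exp(-3N\sigma/a)$, where we used $\log\frac{1+x}{1-x}\le3x$ for $0\le x\le1/2$. An event of probability at least $1/4$ must intersect the event \eqref{eq:hidden}. Therefore $\eta\ge\frac12s\sigma\exp(-3N\sigma/a)$, which is \eqref{eq:linear}.
\end{proof}

\end{document}
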